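\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of explicit bounds for Mertens sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broadbent, Fiori, Kadiri, Ng and Wilk recently showed that explicit bounds for
$\vartheta(x)-x$ pass to $\sum_{p\le x}p^{-1}$ with almost no loss in the
constants. We give a short proof of their theorem, in both its exponential and
its logarithmic form, from the same published inputs. Writing the weight in
partial summation as a positive combination of powers leaves a single sum over
the zeros of $\zeta(s)$. We bound that sum with the arithmetic--geometric mean
inequality and one integral of the zero-density estimate. No incomplete gamma
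functions or computer subdivisions are needed, and the new constants can be
checked on a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}

The three asymptotic formulae
\begin{align*}
\lambda(x)&=\sum_{p\le x}\frac1p=\log\log x+M+o(1),\\
\Upsilon(x)&=\sum_{p\le x}\frac{\log p}{p}=\log x-M'+o(1),\\
\widetilde\psi(x)&=\sum_{n\le x}\frac{\Lambda(n)}{n}=\log x-\gamma_0+o(1)
\end{align*}
have their origin in Mertens' memoir \cite{Mer} of 1874. Here $\gamma_0$ is
Euler's constant, $M=0.26149\ldots$, and
$M'=\gamma_0+\sum_p\sum_{k\ge2}p^{-k}\log p=1.33258\ldots$.
Since the work of Rosser and Schoenfeld \cite{RS}, explicit versions have been
deduced from estimates for $\vartheta(x)=\sum_{p\le x}\log p$ and
$\psi(x)=\sum_{n\le x}\Lambda(n)$. Broadbent, Fiori, Kadiri, Ng and Wilk
\cite[Theorem 2]{B} carried out this deduction with almost no loss. The purpose
of this article is to prove their theorem more simply.

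Throughout, we put
\[
L=\log x,\qquad L_0=\log x_0,\qquad R=5.5666305,\qquad
C=2/\sqrt R=0.8476836\ldots.
\]
As in \cite{B}, the results are expressed through the constants in the
following known form of the prime number theorem.

\begin{theorem}[Fiori, Kadiri and Swidinsky \cite{FKS,FKS2}]\label{pnt}
Let $x_0\ge2$ and $\ell\ge0$. There are constants $A_\vartheta(x_0)$ and
$\eta_\ell(x_0)$ such that, for $x\ge x_0$,
\[
\text{\rm(i)}\quad \frac{|\vartheta(x)-x|}{x}\le
A_\vartheta(x_0)L^{3/2}e^{-C\sqrt L},
\qquad\qquad
\text{\rm(ii)}\quad \frac{|\vartheta(x)-x|}{x}\le\frac{\eta_\ell(x_0)}{L^\ell}.
\]
The same holds for $\psi$, with constants $A_\psi(x_0)$ and
$\widetilde\eta_\ell(x_0)$. One may take $A_\vartheta(2)=A_\psi(2)=9.22023$.
\end{theorem}

The last value is $121.0961R^{-3/2}$ rounded up; see
\cite[Remark 2 and Corollary 14]{FKS2}. In what follows, any constants for
which Theorem \ref{pnt} holds may be used.

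\subsection{Main theorems}
Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta(s)$, with
multiplicity. The zeros and the prime powers enter through
\begin{gather*}
J(x)=\sum_\rho\frac{x^{\beta-1}}{\gamma^2},\qquad
P(x)=\frac{\log2\pi}{x}+\sum_{k\in\{2,3,5\}}
\Big(1.00000002\,\frac{x^{\frac1k-1}}{1-\frac1k}
+0.94\,\frac{x^{\frac1{2k}-1}}{1-\frac1{2k}}\Big).
\end{gather*}
We also set
\begin{align*}
\E(x)&=(1+1/L)\big(P(x)+J(x)\big),\\
\Delta(x)&=(1+1/L)\big(P(x)+0.04621x^{-1/2}+3\cdot10^{-12}x^{-1/10}\big).
\end{align*}

\begin{theorem}[Bounds for $\lambda(x)$]\label{main}
Let $x\ge x_0\ge2$.
\begin{itemize}
\item[(i)] We have
\[
|\lambda(x)-\log\log x-M|\le A_\lambda(x_0)L^{1/2}e^{-C\sqrt L},
\]
where one may always take $A_\lambda(x_0)=9.2203$. If $L_0\ge150$, one may
also take
\begin{equation}\label{Alambda}
A_\lambda(x_0)=A_\vartheta(x_0)+87\exp\big(-C(\sqrt2-1)\sqrt{L_0}\big).
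\end{equation}
\item[(ii)] For every $\ell\ge1$ the number
$\mu_\ell(x_0)=\sup_{x\ge x_0}L^{\ell-1}\E(x)$ is finite, and
\[
|\lambda(x)-\log\log x-M|\le\frac{\A_\ell(x_0)}{L^\ell},
\qquad \A_\ell(x_0)=\eta_{\ell-1}(x_0)+\mu_\ell(x_0).
\]
For $1\le\ell\le5$ we have the closed forms
\begin{align}
\mu_\ell(x_0)&\le\max\big(\Delta(x_0)L_0^{\ell-1}+10^{-17}\cdot150^{\ell-1},\
10^{-17}\cdot2116^{\ell-1}\big)&&(L_0\ge20),\label{mu1}\\
\mu_\ell(x_0)&\le\min\big(10^{-17}\cdot2116^{\ell-1},\
87L_0^{\ell+1/2}e^{-C\sqrt{2L_0}}\big)&&(L_0\ge150).\label{mu2}
\end{align}
\end{itemize}
\end{theorem}

The same argument covers the other two sums.

\begin{theorem}[Bounds for $\Upsilon(x)$ and $\widetilde\psi(x)$]\label{other}
For $x\ge2$,
\begin{align*}
|\Upsilon(x)-\log x+M'|&\le\frac{|\vartheta(x)-x|}{x}+J(x)+P(x),\\
|\widetilde\psi(x)-\log x+\gamma_0|&\le\frac{|\psi(x)-x|}{x}+J(x)
+\frac{\log2\pi}{x}.
\end{align*}
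Both left-hand sides are at most $9.2203L^{3/2}e^{-C\sqrt L}$. For
$x\ge x_0\ge e^{150}$ the constant $9.2203$ may be replaced by \eqref{Alambda},
with $A_\psi$ in place of $A_\vartheta$ in the case of $\widetilde\psi$.
\end{theorem}

\noindent{\bf Remarks on Theorems \ref{main} and \ref{other}.}
\begin{enumerate}
\item[1.] Part (i) contains \cite[Theorem 2(i)]{B}. That statement has the same
constant $9.2203$, and has \eqref{Alambda} with a quantity $A''(x_0)$, defined
for $L_0\ge158.37\ldots$, in place of $87$. By its definition, $A''(x_0)$ is at
least the number $G_1(x_0,K)$ of \cite[Proposition 26]{B}. The last term of
$G_1(x_0,K)$ alone is at least $2c_1e^{32/(3R)}>13.5c_1$, where $c_1$ is the
leading constant in the zero-density estimate. Hence $A''(x_0)>87$ whenever
$c_1\ge6.5$, and \eqref{ZD} below has $c_1=17.4194$.

The values of $A_\lambda(x_0)$ in \cite[Table 1]{B} are recovered too. The
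first is $9.2203$. The others have $L_0\ge2\cdot10^5$, where the second term of
\eqref{Alambda} is below $10^{-66}$. The entries listed for $A''(x_0)$ in
\cite[Table 10]{B} are all below $10^{-11}$, so they do not agree with its
definition. We neither use nor claim them.

\item[2.] In \cite[Theorem 2(ii)]{B} the constant is
$\eta_{\ell-1}(x_0)+\delta_\ell(x_0)+\kappa_\ell(x_0)$. There, for
$x\ge x_0\ge e^{20}$, the number $\kappa_\ell(x_0)$ majorizes
$(1+1/L)L^{\ell-1}P(x)$, and $\delta_\ell(x_0)$ majorizes
$(1+1/L)L^{\ell-1}J(x)$ plus a second positive sum over zeros. Thus
$\mu_\ell\le\delta_\ell+\kappa_\ell$ for any such majorants. The recipe for
$\delta_\ell$ in \cite{B} depends on several free parameters, so we compare our
closed forms with its published output. Section \ref{numerics} shows that
\eqref{mu1} and \eqref{mu2} match or improve every entry of
\cite[Table 4]{B}, to the five figures printed there.

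\item[3.] Theorem \ref{other} corresponds to \cite[Theorems 3 and 4]{B}, where
the exponent $C$ obtained in the proofs is misprinted as $0.8746$. Its
logarithmic forms follow on inserting Theorem \ref{pnt}(ii) and Theorem
\ref{zeros} below.
\end{enumerate}

Everything we need about the zeros is in the next theorem. It makes
$\mu_\ell(x_0)$ explicit for all $\ell$ and $x_0$.

\begin{theorem}[Bounds for $J(x)$]\label{zeros}\leavevmode
\begin{itemize}
\item[(i)] For $x\ge e^{150}$ we have $J(x)\le86L^{3/2}e^{-C\sqrt{2L}}$.
\item[(ii)] For $x\ge2$ we have
$J(x)\le0.04621x^{-1/2}+3\cdot10^{-12}x^{-1/10}+9\cdot10^{-18}$.
\end{itemize}
\end{theorem}

\subsection{Comparison with earlier proofs}
The common starting point is the identity \eqref{ps} below, from \cite{RS}.
Inserting Theorem \ref{pnt}(i) directly into its integral loses a factor of
order $\sqrt L$. Ramar\'e \cite{Ram}, for $\widetilde\psi$, and Vanlalngaia
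\cite{Van}, for $\lambda$, avoided this loss by inserting the explicit formula
instead. We follow them, as does \cite{B}. Our proof departs from that of
\cite{B} in two places.

First, \cite{Van} and \cite{B} integrate the term of each zero by parts. This
produces the further sum $\sum x^{\beta-1}|\gamma|^{-3}$. We write the weight as
an integral of powers $t^{-s}$, and only $J(x)$ appears. Integration over the
exponent is a classical device. It was used in connection with Mertens'
theorems by Lamzouri \cite{Lam} and B\"uthe \cite{Bu}.

Second, \cite[Section 3]{B} follows \cite{FKS} in truncating the zero sum. It
cuts the remaining heights into many pieces ($10\,000$ in the computations),
proves that the resulting expression is monotonic in $x$, and bounds the tail
with incomplete gamma functions. The logarithmic form then needs a subdivision
of the range of $x$. Lemma \ref{cap} replaces all of these steps. Its
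ingredients have precedents. Splitting the zeros at an abscissa near $1$ is due
to Pintz \cite{Pin}. For the truncated explicit formula, bounding the terms to
the right of that abscissa by their common maximum occurs in Platt and Trudgian
\cite{PT2} and Johnston and Yang \cite[Section 3.3]{JY}. The auxiliary cut at
$0.9$, and an abscissa at distance of order $L^{-1/2}$ from $1$, come from
\cite{FKS}. Our observation is that for $J(x)$ the common maximum and the tail
combine into one elementary integral, which is already accurate enough. Fiori
and Jaskari \cite{FJ} treat such sums for general zero-free regions, using a
decomposition into five regions.

\subsection{Key tools}
Besides Theorem \ref{pnt}, we use the following published results.

\smallskip\noindent{\it The explicit formula.}
For $t\ge2$ not a prime power,
\begin{equation}\label{EF}
t-\psi(t)=\sum_\rho\frac{t^\rho}{\rho}+\log2\pi+\tfrac12\log(1-t^{-2}).
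\end{equation}
The symmetric partial sums converge boundedly on each interval $[2,y]$
\cite[Chapter 17]{Dav}.

\smallskip\noindent{\it Location of the zeros.}
Let $H=3\cdot10^{12}$. By Platt and Trudgian \cite{PT1} and Mossinghoff,
Trudgian and Yang \cite[Theorem 1.3]{MTY},
\begin{equation}\label{ZF}
\beta>\tfrac12\quad\Longrightarrow\quad |\gamma|>H\ \text{ and }\
1-\beta\ge\frac1{R\log|\gamma|}.
\end{equation}

\smallskip\noindent{\it Inverse squares of the ordinates.}
By Brent, Platt and Trudgian \cite[Corollary 1]{BPT1},
\cite[Lemma 5]{BPT2},
\begin{equation}\label{sq}
\sum_\rho\frac1{\gamma^2}\le0.04621,\qquad
\sum_{\gamma>H}\frac1{\gamma^2}\le\frac{\log H}{2\pi H}<1.6\cdot10^{-12}.
\end{equation}

\smallskip\noindent{\it Zero density.}
Let $N(\sigma,t)$ count the zeros with $\beta\ge\sigma$ and $0<\gamma\le t$.
The theorem of Kadiri, Lumley and Ng \cite{KLN}, with the constants of
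\cite[Corollary 2.9]{FKS}, gives
\begin{equation}\label{ZD}
N(1-\delta,t)\le17.4194\,t^{8\delta/3}(\log t)^{3+2\delta}+5.2954(\log t)^2
\qquad(0<\delta\le\tfrac1{10},\ t\ge H).
\end{equation}
This uniform version is recorded in \cite[Section 2.4]{FJ}.

\smallskip\noindent{\it Prime powers.}
For $t\ge2$,
\begin{equation}\label{pp}
0\le\psi(t)-\vartheta(t)\le\sum_{k\in\{2,3,5\}}\psi(t^{1/k})
\le\sum_{k\in\{2,3,5\}}\big(1.00000002\,t^{1/k}+0.94\,t^{1/(2k)}\big).
\end{equation}
The middle inequality is due to Costa Pereira \cite[Theorem 1]{CP}. The last is
in \cite[proof of Proposition 17]{FKS2}.

\smallskip\noindent{\it Small $x$.}
By \cite[Theorems 5 and 6 and their corollaries]{RS}, for $x>1$,
\begin{equation}\label{small}
|\lambda(x)-\log\log x-M|<\frac1{L^2},\qquad
-\frac1{2L}<\Upsilon(x)-\log x+M'<M'.
\end{equation}

\subsection{Organization of the article}
Section \ref{proofmain} deduces Theorem \ref{main} from Theorem \ref{zeros},
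which is proved in Section \ref{zerosum}. Section \ref{proofother} proves
Theorem \ref{other}. Section \ref{numerics} compares numerical values with
\cite{B} and is not needed for the proofs.

\section{Proof of Theorem \ref{main}}\label{proofmain}

The following inequality is proved at the end of this section.

\begin{proposition}\label{key}
For $x\ge2$,
\[
L\,|\lambda(x)-\log\log x-M|\le\frac{|\vartheta(x)-x|}{x}+\E(x).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{zeros} gives
\begin{align}
\E(x)&\le\Delta(x)+10^{-17}&&(L\ge20),\label{E1}\\
\E(x)&\le\min\big(10^{-17},\ 87L^{3/2}e^{-C\sqrt{2L}}\big)&&(L\ge150).\label{E2}
\end{align}
For \eqref{E2}, note that if $L\ge150$ then $1+1/L\le151/150$,
$\Delta(x)<9.3\cdot10^{-19}$ and $P(x)\le3x^{-1/2}\le3e^{-C\sqrt{2L}}$.

(i) Put $\varphi(L)=L^{3/2}e^{-C\sqrt L}$. This function first increases and
then decreases, so on any interval its minimum is at an endpoint. By
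\eqref{E2},
\begin{equation}\label{ratio}
\E(x)/\varphi(L)\le87\exp\big(-C(\sqrt2-1)\sqrt L\big)\qquad(L\ge150).
\end{equation}
The right side decreases, so Proposition \ref{key} and Theorem \ref{pnt}(i)
give \eqref{Alambda}.

For $L\ge1800$ the right side of \eqref{ratio} is less than $3\cdot10^{-5}$.
For $100\le L\le1800$ we have $\varphi(L)>1.8\cdot10^{-11}$, while
$\E(x)<2\cdot10^{-16}$ by \eqref{E1}. Hence
\begin{equation}\label{ratio2}
\E(x)\le3\cdot10^{-5}\varphi(L)\qquad(L\ge100),
\end{equation}
and the constant $9.22023+3\cdot10^{-5}<9.2203$ is admissible in this range.
For $\log2\le L\le100$ we have $\varphi(L)>0.2$, so \eqref{small} gives
\[
L\,|\lambda(x)-\log\log x-M|<1/\log2<1.5<9.2203\,\varphi(L).
\]

(ii) The supremum $\mu_\ell(x_0)$ is finite by \eqref{E2} and the boundedness
of $\E$. The bound for $\lambda(x)$ then follows from Proposition \ref{key} and
Theorem \ref{pnt}(ii).

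Now let $\ell\le5$. The function $L^{\ell+1/2}e^{-C\sqrt{2L}}$ decreases for
$L\ge150$, and $87L^{3/2}e^{-C\sqrt{2L}}<10^{-17}$ at $L=2116=46^2$. So
\eqref{E2} gives \eqref{mu2}. The bound \eqref{mu1} follows from \eqref{E1} for
$L\le150$ and from \eqref{mu2} for $L\ge150$, provided that $L^4\Delta(x)$
decreases for $L\ge20$. It does: $L^4x^{-a}$ decreases for $L\ge4/a$, which
leaves only the term with $a=1/10$ on $20\le L\le40$. There
\[
L^{-4}\frac{d}{dL}\Big(L^4\big(x^{-1/2}+3\cdot10^{-12}x^{-1/10}\big)\Big)
\le-0.3e^{-20}+3\cdot10^{-13}<0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let
\[
h(t)=\frac1{\log t}+\frac1{(\log t)^2}=\int_0^\infty(1+s)t^{-s}\,ds.
\]
The derivative of $1/(t\log t)$ is $-h(t)/t^2$, so partial summation gives
\cite[(4.20)]{RS}
\begin{equation}\label{ps}
\lambda(x)-\log\log x-M=\frac{\vartheta(x)-x}{xL}
+\int_x^\infty\frac{t-\vartheta(t)}{t^2}\,h(t)\,dt.
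\end{equation}
By \eqref{EF}, for almost all $t\ge2$,
\[
t-\vartheta(t)=\sum_\rho\frac{t^\rho}{\rho}+q(t),\qquad
0\le q(t)\le\psi(t)-\vartheta(t)+\log2\pi.
\]
Since $h$ decreases, \eqref{pp} shows that $q$ contributes between $0$ and
$h(x)P(x)$ to the integral in \eqref{ps}.

For each zero we have $\beta<1$, so Fubini's theorem gives
\[
I_\rho(x):=\frac1\rho\int_x^\infty t^{\rho-2}h(t)\,dt
=\frac{x^{\rho-1}}{\rho}\int_0^\infty\frac{(1+s)x^{-s}}{1+s-\rho}\,ds.
\]
Both $|\rho|$ and $|1+s-\rho|$ are at least $|\gamma|$. Therefore
\[
\sum_\rho|I_\rho(x)|\le h(x)J(x).
\]
By bounded convergence, the zeros contribute
$\sum_\rho(I_\rho(x)-I_\rho(y))$ to the integral over $[x,y]$. As $y\to\infty$
we have $h(y)J(y)\le0.04621h(y)\to0$. So the integral in \eqref{ps} has absolute
value at most $h(x)(P(x)+J(x))=\E(x)/L$. \qed

\section{Bounding the weighted zero sum}\label{zerosum}

\begin{lemma}\label{cap}
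Let $x\ge1$, $0<\delta\le\frac1{10}$ and
$e^2\le U\le T:=\max\big(H,e^{\sqrt{2L/R}}\big)$. Then
\[
\sum_{\beta\ge1-\delta}\frac{x^{\beta-1}}{\gamma^2}
\le46\,U^{3\delta-2}(\log U)^3.
\]
\end{lemma}

\begin{proof}
By \eqref{ZF} and the arithmetic--geometric mean inequality, every zero in the
sum has $|\gamma|>H$ and
\[
\log\big(x^{1-\beta}\gamma^2\big)\ge\frac{L}{R\log|\gamma|}+2\log|\gamma|
\ge2\sqrt{2L/R}.
\]
Each term is thus at most $T^{-2}$. It is also at most $\gamma^{-2}$, and hence
at most $\int_{\max(T,|\gamma|)}^\infty2t^{-3}\,dt$. Summing over both signs of
$\gamma$, we obtain
\begin{equation}\label{layer}
\sum_{\beta\ge1-\delta}\frac{x^{\beta-1}}{\gamma^2}
\le4\int_T^\infty\frac{N(1-\delta,t)}{t^3}\,dt.
\end{equation}
For $t\ge H$ we have $\log t>28.7$ and $(\log t)^2\le t^{1/3}$, so \eqref{ZD}
gives $N(1-\delta,t)\le18\,t^{3\delta}(\log t)^3$. Put
$F(t)=t^{3\delta-2}(\log t)^3$. Then
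\[
-F'(t)=\Big(2-3\delta-\frac3{\log t}\Big)\frac{F(t)}{t}.
\]
The bracket is positive for $t\ge e^2$ and exceeds $1.59$ for $t\ge H$. So the
right side of \eqref{layer} is at most
\[
72\int_T^\infty\frac{F(t)}t\,dt\le\frac{72}{1.59}F(T)\le46F(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
The symmetry $\rho\mapsto1-\overline\rho$, with \eqref{ZF} and \eqref{sq}, gives
\[
\sum_{\beta>1/2}\gamma^{-2}\le\frac12\sum_{|\gamma|>H}\gamma^{-2}
<1.6\cdot10^{-12}.
\]
Lemma \ref{cap} with $x=1$, $\delta=1/10$ and $U=H$ gives
$\sum_{\beta\ge9/10}\gamma^{-2}<7\cdot10^{-16}$. Now split the zeros at the
abscissae $1/2$, $9/10$ and $1-\delta$. For any $\delta$ and $U$ as in the
lemma,
\begin{equation}\label{split}
J(x)\le0.04621x^{-1/2}+1.6\cdot10^{-12}x^{-1/10}+7\cdot10^{-16}x^{-\delta}
+46\,U^{3\delta-2}(\log U)^3.
\end{equation}

(i) Take $U=e^{\sqrt{2L/R}}$ and $\delta=2(\log U)/L=C\sqrt{2/L}$. For $L\ge150$
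we have $U>e^2$ and $\delta<1/10$. Moreover
$x^{-\delta}=U^{-2}=e^{-C\sqrt{2L}}$ and $U^{3\delta}=e^{12/R}$. The first three
terms of \eqref{split} total at most $0.05x^{-\delta}$, so
\[
J(x)\le\big(0.05+46\,e^{12/R}(2/R)^{3/2}L^{3/2}\big)e^{-C\sqrt{2L}}.
\]
Since $46\,e^{12/R}(2/R)^{3/2}<85.6$, this proves (i).

(ii) Take $U=H$ and $\delta=1/25$. The last term of \eqref{split} is less than
$4\cdot10^{-18}$. The third term is less than $5\cdot10^{-18}$ if $L\ge125$. If
$L\le125$, it is at most
$7\cdot10^{-16}e^{7.5}x^{-1/10}<1.3\cdot10^{-12}x^{-1/10}$.
\end{proof}

\section{Proof of Theorem \ref{other}}\label{proofother}

Partial summation gives
\[
\Upsilon(x)-\log x+M'=\frac{\vartheta(x)-x}{x}
+\int_x^\infty\frac{t-\vartheta(t)}{t^2}\,dt,
\]
and the same identity for $\widetilde\psi(x)-\log x+\gamma_0$ with $\psi$ in
place of $\vartheta$. Repeat the proof of Proposition \ref{key} with $h=1$. Now
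$I_\rho(x)=x^{\rho-1}/(\rho(1-\rho))$, and $J(y)\to0$ by Theorem \ref{zeros}. In
the case of $\psi$ we have $0\le q(t)\le\log2\pi$. This proves the two displayed
inequalities of the theorem.

Since $J+P\le\E$, the remaining claims follow for $L\ge100$ from Theorem
\ref{pnt}, \eqref{ratio} and \eqref{ratio2}. For $\log2\le L\le100$, the error
for $\Upsilon$ lies in $(-0.73,1.34)$ by \eqref{small}. The error for
$\widetilde\psi$ is obtained from it by subtracting
$\sum_{k\ge2,\,p^k>x}p^{-k}\log p$, which lies between $0$ and
$M'-\gamma_0<0.76$. Both errors therefore have absolute value less than
$1.5<9.2203\,\varphi(L)$. \qed

\section{Numerical confirmation}\label{numerics}

To compare with \cite[Table 4]{B}, we use the same inputs
$\eta_{\ell-1}(x_0)$, those of \cite[Table 2]{B}. For the rows with
$L_0\le100$, the bound \eqref{mu1} gives the values below. The column
$\Delta(x_0)$ is rounded up. The other columns are rounded to nearest for the
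comparison, so one unit should be added in the last place before they are used
as upper bounds.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$L_0$&$\Delta(x_0)$&$\A_1(x_0)$&$\A_2(x_0)$&$\A_3(x_0)$&$\A_4(x_0)$&$\A_5(x_0)$\\
\hline
20&$1.0074\cdot10^{-4}$&$1.8927\cdot10^{-4}$&$3.7943\cdot10^{-3}$&$7.6063\cdot10^{-2}$&1.5248&45.082\\
25&$8.0340\cdot10^{-6}$&$1.5301\cdot10^{-5}$&$3.8326\cdot10^{-4}$&$9.5996\cdot10^{-3}$&0.24045&32.102\\
30&$6.5029\cdot10^{-7}$&$1.2468\cdot10^{-6}$&$3.7464\cdot10^{-5}$&$1.1257\cdot10^{-3}$&0.033826&29.491\\
35&$5.2969\cdot10^{-8}$&$1.0193\cdot10^{-7}$&$3.5726\cdot10^{-6}$&$1.2521\cdot10^{-4}$&0.016243&29.043\\
45&$3.5408\cdot10^{-10}$&$1.1429\cdot10^{-8}$&$5.1485\cdot10^{-7}$&$2.3194\cdot10^{-5}$&0.014004&28.965\\
50&$2.9012\cdot10^{-11}$&$1.1626\cdot10^{-9}$&$5.8187\cdot10^{-8}$&$6.8124\cdot10^{-6}$&0.013976&28.964\\
70&$4.0834\cdot10^{-15}$&$2.3100\cdot10^{-12}$&$3.2516\cdot10^{-9}$&$6.7399\cdot10^{-6}$&0.013972&28.964\\
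100&$1.3757\cdot10^{-16}$&$2.0098\cdot10^{-12}$&$3.2513\cdot10^{-9}$&$6.7399\cdot10^{-6}$&0.013972&28.964\\
\hline
\end{tabular}
\end{center}

No entry exceeds its counterpart in \cite{B}. For instance, the first row there
reads $1.8928\cdot10^{-4}$, $3.7966\cdot10^{-3}$, $7.6155\cdot10^{-2}$,
$1.5277$, $45.159$.

In all the remaining rows, \cite{B} prints the same five figures for
$\A_\ell(x_0)$ as for $\eta_{\ell-1}(x_0)$. So does \eqref{mu2}. For
$200\le L_0\le2000$ it bounds $\mu_1,\dots,\mu_5$ by
\[
10^{-17},\quad2.2\cdot10^{-14},\quad4.5\cdot10^{-11},\quad9.5\cdot10^{-8},\quad
2.1\cdot10^{-4}.
\]
Each is less than half a unit in the last place of $\eta_{\ell-1}(x_0)$. In the
rows with $L_0\ge2500$ it gives $\mu_\ell(x_0)<10^{-6}\eta_{\ell-1}(x_0)$. The
ratio is largest at $L_0=2500$, where $\mu_1<1.02\cdot10^{-19}$ and
$\eta_0=1.0690\cdot10^{-13}$.

\section{Concluding remarks}

The zero-free region and the density estimate enter the deduction only through
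Lemma \ref{cap}. Better inputs, such as the region of Bellotti, Trudgian and
Yang \cite{BTY}, can be inserted there without a new computer calculation. The
zero-free half-plane $\Re s>7/8$ announced in \cite{OAI} would make the sum in
that lemma empty. Neither result is used above.

\end{document}
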